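\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[square,comma]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof:}\quad}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\tour}{\mathrm{tour}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf\boldmath Subtracting Edges for the Traveling Salesman:\\
Integrality Ratio below $1.52$ for Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrality ratio of the standard LP relaxation of the metric $s$-$t$-path TSP is conjectured
to be $\frac32$. The known upper bounds come from decomposing an LP solution into spanning trees
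and paying for parity correction with a fraction of the LP solution, to which further edges are added.

We show that it also pays to subtract edges. The narrow cuts divide the vertices into levels,
and one can take weight off an expensive edge in every level at once, while no cut is hurt more than
by doing this in a single level. The savings let us give more weight to trees that cross
many narrow cuts only once.

We obtain a deterministic polynomial-time algorithm that computes a Hamiltonian $s$-$t$-path of cost at most
$1.5197$ times the LP value. The best previous bound on the integrality ratio was $1.5273$, due to Zhong.

\medskip\noindent
{\bf keywords:} traveling salesman problem, $s$-$t$-path TSP, integrality ratio, narrow cut, uncrossing
\end{abstract}

\section{Introduction}

How far can the optimum of a traveling salesman problem (TSP) be from the value of its natural
linear programming relaxation? For closed tours, the analysis of Christofides' algorithm
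by \cite{Wol80} gives the factor $\frac32$.
For paths with prescribed endpoints, $\frac32$ is a lower bound and is believed to be the answer,
but Wolsey's argument fails at the cuts in which the LP solution has value less than two.

\cite{Vyg16} proved the upper bound $1.599$ for paths by reassembling the spanning trees in a decomposition
of the LP solution. Later work brought this down to $1.5273$.
In this paper we prove the bound $1.5197$ (Theorem \ref{main}), which removes more than a quarter of
the remaining distance to $\frac32$. The main new tool is an uncrossing lemma that allows us to
\emph{subtract} many edges from the vector that pays for parity correction.

\subsection{The \boldmath$s$-$t$-path TSP}

An instance consists of a finite metric space $(V,c)$ and two distinct elements $s,t\in V$; we assume $|V|\ge3$.
We look for a cheapest Hamiltonian $s$-$t$-path in the complete graph $(V,E)$.
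An \emph{$\{s,t\}$-tour} is a connected multi-graph on $V$ whose odd-degree vertices are $s$ and $t$.
Shortcutting an Eulerian walk turns any $\{s,t\}$-tour into a Hamiltonian $s$-$t$-path of no greater cost,
so it is enough to construct tours. The LP relaxation is
\begin{equation}\label{lp}
\begin{array}{lrcll}
\min\ c(x) &&&&\\
\text{subject to} & x(\delta(U)) &\ge& 2 & (\emptyset\ne U\subset V,\ |U\cap\{s,t\}|\text{ even})\\
& x(\delta(U)) &\ge& 1 & (\emptyset\ne U\subset V,\ |U\cap\{s,t\}|\text{ odd})\\
& x(\delta(v)) &=& 2 & (v\in V\setminus\{s,t\})\\
& x(\delta(v)) &=& 1 & (v\in\{s,t\})\\
& x_e &\ge& 0 & (e\in E).
\end{array}
\end{equation}
Its \emph{integrality ratio} is the supremum, over all instances, of the optimum cost divided by the LP value.
We fix an optimum solution $x^*$, which can be found in polynomial time.

\subsection{Previous bounds}

\cite{Hoo91} adapted Christofides' algorithm to paths and proved the approximation ratio $\frac53$.
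The best-of-many Christofides algorithm of \cite{AnKS15} achieves $\frac{1+\sqrt5}{2}$ times the LP value,
and \cite{Seb13} sharpened its analysis to $\frac85$.
After the bound $1.599$ of \cite{Vyg16}, a more systematic reassembling by \cite{GotV18} led to $1.566$.
\cite{SebZ19} then obtained $\frac32+\frac1{34}$ by deleting edges from the trees before parity correction.
\cite{TraV19b} refined the analysis of this algorithm to $1.5284$, and \cite{Zho20} optimized
their argument and reached $1.5273$. To our knowledge, this was the best upper bound on the integrality ratio of (\ref{lp}).
For metrics of unweighted graphs, the ratio is exactly $\frac32$ (\cite{SebV14}; see also \cite{Gao13}).

If one compares with an optimum path instead of the LP value, more is known.
Dynamic programming yields the ratios $\frac32+\epsilon$ (\cite{TraV19a}) and $\frac32$ (\cite{Zen19}).
The reduction of \cite{TraVZ22}, combined with the algorithm of \cite{KarKO24}, even gets slightly below $\frac32$.
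These results give no bound on the integrality ratio of (\ref{lp}), and we do not improve on them.
Our subject is the guarantee relative to the LP.

\subsection{Notation}

For $U\subseteq V$, the sets $\delta(U)$ and $E[U]$ consist of the edges with one and with two endpoints in $U$, respectively.
The incidence vector of $F\subseteq E$ is $\chi^F$, and $\chi^e:=\chi^{\{e\}}$.
For $x\in\mathbb{R}^E$ we put $x(F):=\sum_{e\in F}x_e$.
For a cost function such as $c$ we put $c(x):=\sum_{e\in E}c(e)x_e$ and $c(F):=c(\chi^F)$.
Trees are identified with their edge sets, and $(\alpha)_+:=\max\{0,\alpha\}$.

Let $T\subseteq V$ have even cardinality. A \emph{$T$-join} is an edge set whose odd-degree vertices are exactly those of $T$,
and a \emph{$T$-cut} is a cut $\delta(U)$ with $|U\cap T|$ odd. Every $T$-join meets every $T$-cut,
and every spanning tree contains a $T$-join. By \cite{EdmJ73}, for nonnegative costs, a cheapest $T$-join can be
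computed in polynomial time, and it costs no more than any vector $y\in\mathbb{R}^E_{\ge0}$ with $y(C)\ge1$ for all $T$-cuts $C$.

For $F\subseteq E$, let $T_F$ be the symmetric difference of $\{s,t\}$ and the set of odd-degree vertices of $(V,F)$.
Then $\delta(U)$ is a $T_F$-cut if and only if $|F\cap\delta(U)|+|U\cap\{s,t\}|$ is odd.
We call $y\in\mathbb{R}^E_{\ge0}$ a \emph{correction vector for $F$} if $y(C)\ge1$ for all $T_F$-cuts $C$.

\subsection{Narrow cuts and levels}

A cut $C$ is \emph{narrow} if $x^*(C)<2$. Let $\Cscr$ be the set of narrow cuts, and let
$z_C:=2-x^*(C)\in(0,1]$ for $C\in\Cscr$.

\begin{lemma}[\cite{AnKS15}]\label{chain}
There are sets $\{s\}=L_0\subset L_1\subset\dots\subset L_\ell=V\setminus\{t\}$, computable in polynomial time,
such that $\Cscr=\{\delta(L_0),\dots,\delta(L_\ell)\}$.
\end{lemma}

We think of these cuts as ordered from left to right. For $C=\delta(L_i)$ and $C'=\delta(L_j)$ with $i<j$ we have
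\begin{equation}\label{between}
x^*(\delta(L_j\setminus L_i)) \ = \ 4-z_C-z_{C'}-2x^*(C\cap C').
\end{equation}
The left-hand side is at least 2, so (as in Lemma 3 of \cite{Vyg16})
\begin{equation}\label{intersection}
x^*(C\cap C') \ \le \ 1-\tfrac12(z_C+z_{C'}).
\end{equation}

For $0<\sigma\le1$ let $\Cscr_\sigma:=\{C\in\Cscr: z_C\ge\sigma\}$. This set always contains $\delta(s)$ and $\delta(t)$.
Its cuts partition $V$ into $|\Cscr_\sigma|+1$ sets, the \emph{$\sigma$-levels}:
$\{s\}$, $\{t\}$, and the sets between consecutive cuts of $\Cscr_\sigma$.
Let $E_\sigma$ be the union of the cuts in $\Cscr_\sigma$, that is, the set of edges between different $\sigma$-levels.

If the $\sigma$-level $M$ lies between the consecutive cuts $C,C'\in\Cscr_\sigma$, we define
\[
\lambda_M:=x^*(C\cap C') \qquad\text{and}\qquad \mu_M:=|M|-1-x^*(E[M]).
\]
So $\lambda_M$ is the weight of the edges that skip $M$, and $\mu_M$ is the weight that $x^*$ lacks for a spanning tree of $M$.
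For $M=\{s\}$ and $M=\{t\}$ let $\lambda_M:=\mu_M:=0$.
The degree constraints give $x^*(E[M])=|M|-\frac12x^*(\delta(M))$ for all other levels.
Hence (\ref{between}) and (\ref{intersection}) yield $\mu_M=1-\frac12(z_C+z_{C'})-\lambda_M\ge0$. In particular, every $\sigma$-level satisfies
\begin{equation}\label{lambdamu}
\lambda_M+\mu_M \ \le \ 1-\sigma .
\end{equation}
Each $C\in\Cscr_\sigma$ has two adjacent $\sigma$-levels. We denote the smaller of their $\lambda$-values by $\lambda^-_C(\sigma)$
and the larger one by $\lambda^+_C(\sigma)$. By (\ref{intersection}),
\begin{equation}\label{lambdapm}
0 \ \le \ \lambda^-_C(\sigma) \ \le \ \lambda^+_C(\sigma) \ \le \ 1-\tfrac12(z_C+\sigma) \ \le \ 1-\sigma .
\end{equation}

For $0<\sigma\le z_C$, let $\gamma_C(\sigma)$ be the minimum cost of an edge joining the two $\sigma$-levels adjacent to $C$.
Levels only grow with $\sigma$, so $\gamma_C$ is a nonincreasing step function on $(0,z_C]$.
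Let $e_C$ be an edge that attains $\gamma_C(z_C)$. It lies in $C$, but in no other narrow cut $C'$ with $z_{C'}\ge z_C$.
Thus $e_C\notin E_\sigma$ for all $\sigma>z_C$.

\subsection{Best-of-many Christofides with lonely edge deletion}

A \emph{$\sigma$-tree} is a spanning tree $S$ with $|S\cap C|=1$ for all $C\in\Cscr_\sigma$.
We write $S\cap C=\{e^S_C\}$ and call $e^S_C$ a \emph{lonely edge}.
Two cuts cannot share their lonely edge, because $S$ would then miss the cut of the vertex set between them.
So $e^S_C$ joins the two $\sigma$-levels adjacent to $C$, which implies $c(e_C^S)\ge\gamma_C(\sigma)$.
Moreover, $S\setminus E_\sigma$ consists of a spanning tree in each $\sigma$-level.

We use the following decomposition of \cite{GotV18}; the algorithmic part is due to \cite{SchSTZ18}.

\begin{theorem}\label{decomposition}
One can compute in polynomial time a step function $\sigma\mapsto S_\sigma$ on $(0,1]$, with polynomially many steps,
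such that each $S_\sigma$ is a $\sigma$-tree and $x^*=\int_0^1\chi^{S_\sigma}\dd\sigma$.
\end{theorem}

\cite{SebZ19} delete the lonely edges of a $\sigma$-tree $S$, correct parities, and reconnect the result where necessary.
The reconnection cost is anticipated by
\[
\kappa(e) \ := \ \sum_{C\in\Cscr_\sigma:\,e\in C}c(e^S_C) \ - \max_{C\in\Cscr_\sigma:\,e\in C}c(e^S_C) \qquad (e\in E_\sigma),
\]
and $\kappa(e):=0$ for $e\notin E_\sigma$. This nonnegative function depends on $S$ and $\sigma$.
It vanishes on $S$ and on the edges $e_C$ with $C\in\Cscr\setminus\Cscr_\sigma$.
The next lemma and the first half of the one after it are theirs; we include the short proofs.

\begin{lemma}[\cite{SebZ19}]\label{deletion}
Let $S$ be a $\sigma$-tree and $F:=S\setminus E_\sigma$. One can compute in polynomial time an $\{s,t\}$-tour
whose cost, denoted by $\tour_\sigma(S)$, is at most $c(F)+c(y)+2\kappa(y)$ for every correction vector $y$ for $F$.
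\end{lemma}

\begin{proof}
Add to $F$ a $T_F$-join $J$ that minimizes $c(J)+2\kappa(J)$.
For each $e\in J\cap E_\sigma$, consider the lonely edges of the cuts in $\Cscr_\sigma$ that contain $e$,
and add two copies of each of them except for a most expensive one.
This costs $2\kappa(e)$, preserves parities, and (together with $F$ and $e$) connects all levels from one endpoint of $e$ to the other.
Every $C\in\Cscr_\sigma$ is a $T_F$-cut and so contains an edge of $J$. Hence any two consecutive levels get connected.
\end{proof}

\begin{lemma}\label{reconnection}
For every $\sigma$-tree $S$ we have
\[
\text{\rm(a)}\quad \kappa(x^*)\le\sum_{C\in\Cscr_\sigma}(1-z_C)\,c(e^S_C),
\qquad\quad
\text{\rm(b)}\quad \kappa(x^*)\le\sum_{C\in\Cscr_\sigma}\frac{\lambda^-_C(\sigma)+\lambda^+_C(\sigma)}{2}\,c(e^S_C).
\]
\end{lemma}

\begin{proof}
The union of any $k$ narrow cuts contains at least $k$ edges of every spanning tree and hence has $x^*$-weight at least $k$.
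Apply this to the cuts $C\in\Cscr_\sigma$ with $c(e^S_C)>\theta$, and integrate over $\theta\ge0$. We get
$\sum_{e\in E_\sigma}x^*_e\max_{C\in\Cscr_\sigma: e\in C}c(e^S_C)\ge\sum_{C\in\Cscr_\sigma}c(e^S_C)$.
Thus $\kappa(x^*)\le\sum_{C\in\Cscr_\sigma}(x^*(C)-1)\,c(e^S_C)$, which is (a).

For (b), bound the maximum in the definition of $\kappa(e)$ from below by the average of the terms of the leftmost and the rightmost cut.
Then $\kappa(e)$ is at most the sum of $\frac12(c(e^S_C)+c(e^S_{C'}))$ over all pairs of consecutive cuts $C,C'\in\Cscr_\sigma$
with $e\in C\cap C'$. Multiply by $x^*_e$ and sum over $e$.
\end{proof}

\subsection{The analyses of Seb\H{o}, van Zuylen, Traub, Vygen, and Zhong}

The vector
\begin{equation}\label{basicvector}
y \ = \ \frac12x^*+\sum_{C\in\Cscr_\sigma}\frac{z_C}2\chi^{e^S_C}+\sum_{C\in\Cscr\setminus\Cscr_\sigma}\frac{z_C}2\chi^{e_C}
\end{equation}
has value at least 1 on every cut. Use it for $S=S_\sigma$, apply Lemmas \ref{deletion} and \ref{reconnection}(a), and average over $\sigma$.
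A narrow cut $C$ then gains at least $\frac12z_Cc(e_C)$ in a $z_C$ fraction of the trees and loses this amount in the others.
So the average tour costs at most
\[
\tfrac32c(x^*)+\sum_{C\in\Cscr}\tfrac12z_C(1-2z_C)\,c(e_C).
\]
The trouble comes from the cuts with $z_C<\frac12$, most of all from those with $z_C\approx\frac14$.

\cite{SebZ19} eliminate the last sum by replacing $\frac12x^*$ with $\frac8{17}x^*+\frac1{17}\chi^S$.
\cite{TraV19b} let these coefficients depend on $\sigma$ and take a non-uniform average of the tours.
\cite{Zho20} makes a better choice of the function that governs this dependence;
the computations reported by \cite{TraV19b} indicate that $1.5273$ is about the limit of this method.

\subsection{New approach}

Let $G_\sigma$ be a $\sigma$-tree of minimum cost. It consists of a minimum spanning tree in each $\sigma$-level
and an edge of cost $\gamma_C(\sigma)$ for each $C\in\Cscr_\sigma$.
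Our algorithm computes the tours of Lemma \ref{deletion} for $S_\sigma$ and for $G_\sigma$, for all $\sigma\in(0,1]$, and returns the cheapest.
There are only polynomially many different cases.
The trees $G_\sigma$ are those of \cite{SebZ19}, and the trees $S_\sigma$ are those of \cite{TraV19b}. We need both families,
and the novelty is in the analysis.

We give extra weight to the trees $G_\sigma$ with small $\sigma$, which have many lonely edges.
Inside the levels, $G_\sigma$ can be paid for by the part of $x^*$ that lies there, plus a fraction of one expensive edge per level
(Section \ref{sectioncheap}). The part of $x^*$ between the levels is left over, and we use it to repair narrow cuts in other trees.

The expensive edges are paid for by subtracting them from correction vectors.
A cut may contain such edges from many levels, but then its $x^*$-value is correspondingly large (Section \ref{sectionsubtract}).
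Therefore, scaling up $x^*$ slightly makes up for the subtraction on all cuts that are not narrow.
The scaling has a price, but it also helps the narrow cuts, so it is used twice.
We define the correction vectors in Section \ref{sectionvectors} and finish the calculation in Section \ref{sectionratio}.

\section{Cheapest \boldmath$\sigma$-trees}\label{sectioncheap}

\subsection{The edges to be subtracted}

For each $\sigma$-level $M$ with $|M|\ge2$, let $f_M$ be a most expensive edge of $S_\sigma\cap E[M]$.
Levels with $|M|=1$ have $\mu_M=0$ and are omitted from sums involving $f_M$. Define
\begin{equation}\label{defr}
r^\sigma \ := \ \sum_{M\text{ $\sigma$-level}}\mu_M\,\chi^{f_M} \ + \sum_{C\in\Cscr_\sigma}\frac{\lambda^-_C(\sigma)}2\,\chi^{e^{S_\sigma}_C}.
\end{equation}
Then $0\le r^\sigma\le\chi^{S_\sigma}$. Each of the at most two lonely edges incident to a level $M$ gets weight at most $\frac12\lambda_M$.
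So (\ref{lambdamu}) and (\ref{lambdapm}) give, for all $\sigma$-levels $M$ and all $C\in\Cscr_\sigma$,
\begin{equation}\label{rbounds}
r^\sigma(E[M]\cup\delta(M))\le1-\sigma
\qquad\text{and}\qquad
r^\sigma(C)=\tfrac12\lambda^-_C(\sigma)\le\tfrac12(1-\sigma).
\end{equation}

\subsection{Bounding the cost}

Let $X_\sigma:=\sum_{e\in E_\sigma}c(e)x^*_e$ be the cost of $x^*$ between the $\sigma$-levels.

\begin{lemma}\label{cheaptree}
For all $0<\sigma\le1$,
\[
\tour_\sigma(G_\sigma) \ \le \ \frac32c(x^*)-X_\sigma+c(r^\sigma)
+\sum_{C\in\Cscr_\sigma}\frac{z_C+\lambda^+_C(\sigma)}2\,\gamma_C(\sigma)
+\sum_{C\in\Cscr\setminus\Cscr_\sigma}\frac{z_C}2\,c(e_C).
\]
\end{lemma}

\begin{proof}
Let $M$ be a $\sigma$-level and $0<\tau\le1$. Since $S_\sigma\cap E[M]$ is a spanning tree of $M$, the forest $S_\tau\cap E[M]$
can be completed to a spanning tree of $M$ by $|M|-1-|S_\tau\cap E[M]|$ edges, each of cost at most $c(f_M)$.
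The average of this number over $\tau$ is $\mu_M$. Hence
$c(G_\sigma\cap E[M])\le\sum_{e\in E[M]}c(e)x^*_e+\mu_Mc(f_M)$.
Summing over the levels and using (\ref{defr}), we obtain for $F:=G_\sigma\setminus E_\sigma$:
\[
c(F) \ \le \ c(x^*)-X_\sigma+c(r^\sigma)-\sum_{C\in\Cscr_\sigma}\frac{\lambda^-_C(\sigma)}2\,\gamma_C(\sigma).
\]
Let $y$ be the vector (\ref{basicvector}) for $S=G_\sigma$. Then $2\kappa(y)=\kappa(x^*)$, so Lemma \ref{reconnection}(b) yields
\[
c(y)+2\kappa(y) \ \le \ \frac12c(x^*)+\sum_{C\in\Cscr_\sigma}\frac{z_C+\lambda^-_C(\sigma)+\lambda^+_C(\sigma)}2\,\gamma_C(\sigma)
+\sum_{C\in\Cscr\setminus\Cscr_\sigma}\frac{z_C}2\,c(e_C).
\]
Add the two inequalities and apply Lemma \ref{deletion}.
\end{proof}

\section{Subtracting edges}\label{sectionsubtract}

\subsection{Uncrossing lemma}

We say that a set $U$ \emph{splits} a set $M$ if both $M\cap U$ and $M\setminus U$ are nonempty.

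\begin{definition}
Let $\emptyset\ne U\subset V$ and $0<\sigma\le1$. A cut $C\in\Cscr_\sigma$ is a \emph{switch} of $U$ if one of its two adjacent
$\sigma$-levels is contained in $U$ and the other one is disjoint from $U$.
Let $m_\sigma(U)$ be the number of $\sigma$-levels split by $U$ plus half the number of switches of $U$ in $\Cscr_\sigma$.
\end{definition}

Note that $m_\sigma(U)=m_\sigma(V\setminus U)$. An edge of $S_\sigma\cap\delta(U)$ has an endpoint in a split level or is the lonely edge of a switch.
So (\ref{rbounds}) implies
\begin{equation}\label{rcut}
r^\sigma(\delta(U)) \ \le \ (1-\sigma)\,m_\sigma(U).
\end{equation}
The following lemma is the heart of the paper.

\begin{lemma}\label{uncrossing}
Let $\emptyset\ne U\subset V$ such that $\delta(U)$ is not narrow. Then $m_\sigma(U)\ge1$ for all $0<\sigma\le1$, and
\begin{equation}\label{uncrossingclaim}
x^*(\delta(U)) \ \ge \ 1+\int_0^1m_\sigma(U)\dd\sigma .
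\end{equation}
\end{lemma}

\begin{proof}
If $U$ splits no $\sigma$-level, then it has at least two switches in $\Cscr_\sigma$ because $\delta(U)\notin\Cscr_\sigma$.
This shows $m_\sigma(U)\ge1$.

Let $A_0:=\{s\}$, $A_i:=L_i\setminus L_{i-1}$ for $1\le i\le\ell$, and $A_{\ell+1}:=\{t\}$.
Say that $L_i$ \emph{crosses} $U$ if $U$ splits both $L_i$ and $V\setminus L_i$.
We prove (\ref{uncrossingclaim}) by induction on the number of sets $L_i$ that cross $U$. Only Case 1 uses the induction hypothesis.

\medskip\noindent{\bf Case 1:} There are a set $L=L_i$ that crosses $U$ and vertices $u\in A_i$ and $v\in A_{i+1}$ of which exactly one is in $U$.
\smallskip

By complementing $U$ if necessary, assume $u\in U$ and $v\notin U$. Let $U_1:=U\cap L$ and $U_2:=U\cup L$.
Both sets contain $u$ but not $v$, and both differ from $L$.
Since $\delta(L)$ is the only narrow cut that separates $u$ and $v$, neither $\delta(U_1)$ nor $\delta(U_2)$ is narrow.
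If $L_j$ crosses $U_1$, then $j<i$ and $L_j$ crosses $U$. If $L_j$ crosses $U_2$, then $j>i$ and $L_j$ crosses $U$.
So the induction hypothesis applies to $U_1$ and $U_2$.

Let $z:=z_{\delta(L)}$. Observe that $U_1$ agrees with $U$ on $L$ and does not split $V\setminus L$,
while $U_2$ agrees with $U$ on $V\setminus L$ and does not split $L$.

If $\sigma>z$, then $u$ and $v$ lie in the same $\sigma$-level, and this level is split by each of $U$, $U_1$, and $U_2$.
To its left, $U_1$ has the same split levels and switches as $U$; to its right, this holds for $U_2$.
Hence $m_\sigma(U_1)+m_\sigma(U_2)\ge m_\sigma(U)+1$.

If $\sigma\le z$, then $\delta(L)\in\Cscr_\sigma$. The split levels and switches of $U$ to the left of $\delta(L)$ count for $U_1$,
and those to the right count for $U_2$. If $\delta(L)$ itself is a switch of $U$, then the level containing $u$ is a subset of $U_1$,
so $\delta(L)$ is a switch of $U_1$. Hence $m_\sigma(U_1)+m_\sigma(U_2)\ge m_\sigma(U)$.

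By submodularity of the cut function,
\begin{align*}
x^*(\delta(U)) \ &\ge \ x^*(\delta(U_1))+x^*(\delta(U_2))-(2-z)\\
&\ge \ z+\int_0^1\bigl(m_\sigma(U_1)+m_\sigma(U_2)\bigr)\dd\sigma
\ \ge \ z+(1-z)+\int_0^1m_\sigma(U)\dd\sigma .
\end{align*}

\medskip\noindent{\bf Case 2:} There are no such $L_i$, $u$, and $v$.
\smallskip

Let $i$ be smallest such that $U$ splits $A_0\cup\dots\cup A_i$, and let $j$ be largest such that $U$ splits $A_j\cup\dots\cup A_{\ell+1}$.
Then $i\ge1$ and $j\le\ell$, and $U$ splits neither $L_{i-1}$ nor $V\setminus L_j$.
We have $i\le j$, for otherwise $U$ would be $\emptyset$ or $V$, or $\delta(U)=\delta(L_j)$ would be narrow.
The sets that cross $U$ are $L_i,\dots,L_{j-1}$.

If $i=j$ and $U$ splits $A_i$, then for every $\sigma$ there is one split level and no switch.
So $m_\sigma(U)=1$, and (\ref{uncrossingclaim}) follows from $x^*(\delta(U))\ge2$.

Otherwise, as we are not in Case 1, $U$ does not split $A_i\cup\dots\cup A_j$. We may assume that $U$ contains this set.
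By the choice of $i$ and $j$, we then have $U=L_j\setminus L_{i-1}$.
Name the cuts $\delta(L_{i-1})$ and $\delta(L_j)$ as $C$ and $C'$ so that $z_C\le z_{C'}$.
Each of these two cuts accounts for at most one split level or switch, and there are no others, so $m_\sigma(U)\le2$ for all $\sigma$.
If $\sigma\le z_C$, there are two switches and $m_\sigma(U)=1$.
If $\sigma>z_C$ and no cut of $\Cscr_\sigma$ lies strictly between $C$ and $C'$, then $U$ is a proper subset of a $\sigma$-level,
and again $m_\sigma(U)=1$.

So we are done unless some narrow cut $C''$ strictly between $C$ and $C'$ has $z_{C''}>z_C$. Choose $C''$ with $z_{C''}$ maximum.
Then $\int_0^1m_\sigma(U)\dd\sigma\le1+z_{C''}-z_C$.
On the other hand, $C\cap C'\subseteq C''\cap C'$, so (\ref{between}) and (\ref{intersection}) give
\[
x^*(\delta(U)) \ \ge \ 4-z_C-z_{C'}-(2-z_{C''}-z_{C'}) \ = \ 2+z_{C''}-z_C.
\]
This completes the induction.
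\end{proof}

\subsection{The reduced vector}

From now on we use four constants $0<h<b<a<1$ and $w>0$; their values will be given in Section \ref{sectionratio}. Put
\[
\pi(z):=\int_0^{\min\{z,b\}}(1-\sigma)\dd\sigma,\qquad
\rho:=\frac{w}{1-a},\qquad \eta:=\rho\,\pi(b).
\]
We require
\begin{equation}\label{requirements}
w\le\tfrac14,\qquad \rho\le\tfrac12,\qquad a\ge2\eta+4wb .
\end{equation}
For $C\in\Cscr$ let $\Lambda_C:=\int_0^{\min\{z_C,b\}}\lambda^-_C(\sigma)\dd\sigma$. By (\ref{lambdapm}), $0\le\Lambda_C\le\pi(z_C)$. Define
\begin{equation}\label{defreduced}
\bar x \ := \ \frac{1+\eta}2\,x^*-\rho\int_0^br^\sigma\dd\sigma
\qquad\text{and}\qquad
\bar d_C \ := \ \frac{(1+\eta)z_C+\rho\Lambda_C}2-\rho\,\pi(z_C).
\end{equation}

\begin{corollary}\label{reduced}
We have $\bar x\ge0$. Moreover, $\bar x(C)\ge1$ for every cut $C$ that is not narrow, and $\bar x(C)\ge1-\bar d_C$ for every $C\in\Cscr$.
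\end{corollary}

\begin{proof}
Nonnegativity follows from $r^\sigma\le\chi^{S_\sigma}$, Theorem \ref{decomposition}, and $\rho\le\frac12$.
If $C=\delta(U)$ is not narrow, then (\ref{rcut}) and Lemma \ref{uncrossing} yield
\[
\rho\int_0^br^\sigma(C)\dd\sigma \ \le \ \eta+\rho\int_0^1(m_\sigma(U)-1)\dd\sigma \ \le \ \eta+\rho\,(x^*(C)-2).
\]
Thus $\bar x(C)\ge1+(\frac{1+\eta}2-\rho)(x^*(C)-2)\ge1$.

Now let $C\in\Cscr$. For $\sigma\le z_C$ we have $r^\sigma(C)=\frac12\lambda^-_C(\sigma)$.
For $\sigma>z_C$, the cut $C$ splits one $\sigma$-level and has no switch, so $r^\sigma(C)\le1-\sigma$ by (\ref{rcut}). Therefore
\[
\bar x(C) \ \ge \ \tfrac{1+\eta}2(2-z_C)-\tfrac12\rho\Lambda_C-\bigl(\eta-\rho\,\pi(z_C)\bigr) \ = \ 1-\bar d_C,
\]
as claimed.
\end{proof}

\section{New correction vectors}\label{sectionvectors}

\subsection{The new vectors}

The tours of $G_\sigma$ with $\sigma\le b$ will enter our average with density $w$.
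The terms $-X_\sigma$ in Lemma \ref{cheaptree} then provide a budget, which we express edge by edge.
Let $\omega(z):=w\min\{z,b\}$. For $e\in E$ let $\omega_e:=\max\{\omega(z_C):e\in C\in\Cscr\}$,
or $\omega_e:=0$ if $e$ is in no narrow cut, and let $c^\omega(e):=\omega_e\,c(e)$.
Since $\omega_e$ is $w$ times the measure of $\{\sigma\in(0,b]:e\in E_\sigma\}$, we have
\begin{equation}\label{budget}
w\int_0^bX_\sigma\dd\sigma \ = \ c^\omega(x^*) \ = \ \int_0^1c^\omega(S_\tau)\dd\tau .
\end{equation}
So every tree $S_\tau$ may use an $\omega_e$ fraction of each of its own edges $e$.

We treat the trees $S_\tau$ in three different ways, as listed in Table \ref{table}.
The very first trees are simply corrected within themselves and get only half the weight;
this is an extreme case of the weighting of \cite{TraV19b}.
The next ones use $\frac12x^*$, and the remaining ones use $\bar x$.

\begin{table}[ht]
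\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c|c|}\hline
range & weight $q_\tau$ & base vector $x^\tau$ & deficit $d_C(\tau)$ & gain $g_C(\tau)$ (for $\tau\le z_C$)\\\hline
$0<\tau\le h$ & $\frac12$ & $0$ & $0$ & $\frac12$\\
$h<\tau\le a$ & $1$ & $\frac12x^*$ & $\frac12z_C$ & $\frac12z_C$\\
$a<\tau\le1$ & $1$ & $\bar x$ & $\bar d_C$ & $\frac12\bigl((1+\eta)z_C-\rho\Lambda_C\bigr)$\\\hline
\end{tabular}
\caption{The three kinds of trees $S_\tau$. All gains are nonnegative, since $\rho\Lambda_C\le\eta\le a$.\label{table}}
\end{table}

\begin{lemma}\label{singletree}
For all $0<\tau\le1$,
\begin{align*}
q_\tau\,\tour_\tau(S_\tau) \ \le \ & c(S_\tau)+c^\omega(S_\tau)+c(x^\tau)
-\sum_{C\in\Cscr_\tau}\bigl(g_C(\tau)+\omega(z_C)\bigr)\gamma_C(\tau)\\
&+\sum_{C\in\Cscr\setminus\Cscr_\tau}\bigl(d_C(\tau)-2\omega(z_C)\bigr)_+\,c(e_C).
\end{align*}
\end{lemma}

\begin{proof}
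Let $S:=S_\tau$ and $F:=S\setminus E_\tau$. We will show
\begin{equation}\label{intermediate}
\begin{aligned}
q_\tau\,\tour_\tau(S) \ \le \ & c(S)+c^\omega(F)+c(x^\tau)-\sum_{C\in\Cscr_\tau}g_C(\tau)\,c(e^S_C)\\
&+\sum_{C\in\Cscr\setminus\Cscr_\tau}\bigl(d_C(\tau)-2\omega(z_C)\bigr)_+\,c(e_C).
\end{aligned}
\end{equation}
This suffices, because $c^\omega(F)\le c^\omega(S)-\sum_{C\in\Cscr_\tau}\omega(z_C)c(e^S_C)$ and $c(e^S_C)\ge\gamma_C(\tau)$.

For $\tau\le h$ we use the correction vector $\chi^S$. Lemma \ref{deletion} gives
$\tour_\tau(S)\le c(F)+c(S)=2c(S)-\sum_{C\in\Cscr_\tau}c(e^S_C)$, which implies (\ref{intermediate}).

Now let $\tau>h$. We first note that
\begin{equation}\label{lonelyenough}
d_C(\tau)\ge2\omega(z_C)\qquad\text{for all }C\in\Cscr_\tau .
\end{equation}
For $\tau\le a$ this follows from $w\le\frac14$. For $\tau>a$ we have $z_C>a$, so $\bar d_C\ge\frac a2-\eta\ge2wb$ by (\ref{requirements}).
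Consider the nonnegative vector
\[
y \ := \ x^\tau+\sum_{C\in\Cscr_\tau}d_C(\tau)\chi^{e^S_C}+\sum_{e\in F}\omega_e\chi^e
+\sum_{C\in\Cscr\setminus\Cscr_\tau}\bigl(d_C(\tau)-2\omega(z_C)\bigr)_+\,\chi^{e_C}.
\]

\noindent{\bf Claim:} $y$ is a correction vector for $F$.
\smallskip

The base vector $x^\tau$ has value at least 1 on cuts that are not narrow and at least $1-d_C(\tau)$ on each $C\in\Cscr$;
for $\tau>a$ this is Corollary \ref{reduced}. The first sum takes care of the cuts in $\Cscr_\tau$.
So let $C\in\Cscr\setminus\Cscr_\tau$ be a $T_F$-cut, which means that $|F\cap C|$ is even.
It is enough to show that the first two sums together contribute at least $2\omega(z_C)$ to $y(C)$.
If $C$ contains a lonely edge $e^S_{C'}$, then $z_{C'}\ge\tau>z_C$, and this edge contributes at least
$2\omega(z_{C'})\ge2\omega(z_C)$ by (\ref{lonelyenough}).
Otherwise $F\cap C=S\cap C$ is nonempty. So it has at least two edges, and each of them has $\omega_e\ge\omega(z_C)$.
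This proves the claim.

\smallskip
Let $\eta':=0$ if $\tau\le a$ and $\eta':=\eta$ if $\tau>a$. Then $x^\tau\le\frac{1+\eta'}2x^*$.
Since $\kappa$ vanishes on all edges in the three sums, Lemma \ref{reconnection}(a) yields
\[
2\kappa(y) \ = \ 2\kappa(x^\tau) \ \le \ (1+\eta')\sum_{C\in\Cscr_\tau}(1-z_C)\,c(e^S_C).
\]
For $C\in\Cscr_\tau$ we have $1-(1+\eta')(1-z_C)-d_C(\tau)=g_C(\tau)$; in the case $\tau>a$ we use here that $z_C>b$ and thus $\rho\,\pi(z_C)=\eta$.
With $c(F)=c(S)-\sum_{C\in\Cscr_\tau}c(e^S_C)$, Lemma \ref{deletion} now gives (\ref{intermediate}).
\end{proof}

\subsection{Benefit and demand}

When we add up the bounds of Lemmas \ref{cheaptree} and \ref{singletree}, the terms $c(r^\sigma)$ and $X_\sigma$ will cancel.
What remains can be checked cut by cut, in the spirit of the benefits of \cite{Vyg16}.
We multiply by 2 to avoid fractions.

\begin{definition}
Let $C\in\Cscr$ and $z:=z_C$. The \emph{benefit} of $C$ up to $\sigma\in[0,z]$ is $B_C(\sigma):=\int_0^\sigma\beta_C(\tau)\dd\tau$, where
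\[
\beta_C(\tau) \ := \ 2g_C(\tau)+2\omega(z)-
\begin{cases} w\,(z+\lambda^+_C(\tau)) & \text{if }\tau\le b,\\ 0 & \text{if }\tau>b.\end{cases}
\]
The \emph{demand} of $C$ is
\[
D_C \ := \ (a-z)_+\,\bigl(z-4\omega(z)\bigr)+\bigl(1-\max\{a,z\}\bigr)\bigl(2\bar d_C-4\omega(z)\bigr)_+ +wz\,(b-z)_+ .
\]
\end{definition}

\begin{lemma}\label{enough}
Suppose that every $C\in\Cscr$ satisfies $B_C(\sigma)\ge0$ for all $\sigma\in[0,z_C]$ and $B_C(z_C)\ge D_C$.
Then our algorithm returns a tour of cost at most
\[
\left(\frac32+\frac{\frac14h+\frac12w\,\pi(b)}{1-\frac12h+wb}\right)c(x^*).
\]
\end{lemma}

\begin{proof}
Let
\[
\Phi \ := \ \int_0^1q_\tau\,\tour_\tau(S_\tau)\dd\tau+w\int_0^b\tour_\sigma(G_\sigma)\dd\sigma .
\]
The total weight of the tours in $\Phi$ is $1-\frac12h+wb$. By (\ref{defreduced}) and $(1-a)\rho=w$,
\[
\int_0^1c(x^\tau)\dd\tau \ = \ \frac{1-h+w\,\pi(b)}2\,c(x^*)-w\int_0^bc(r^\sigma)\dd\sigma .
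\]
Integrate the bounds of Lemmas \ref{cheaptree} and \ref{singletree}, and use this equation, (\ref{budget}), and $\int_0^1c(S_\tau)\dd\tau=c(x^*)$.
Recall that $C\in\Cscr_\tau$ if and only if $\tau\le z_C$, and that $z_C-4\omega(z_C)\ge0$. We obtain
\[
\Phi \ \le \ \left(1+\frac{1-h+w\,\pi(b)}2+\frac32wb\right)c(x^*)
+\frac12\sum_{C\in\Cscr}\left(D_C\,c(e_C)-\int_0^{z_C}\beta_C(\tau)\gamma_C(\tau)\dd\tau\right).
\]
The function $\tau\mapsto\gamma_C(\tau)-c(e_C)$ is a nonnegative, nonincreasing step function on $(0,z_C]$.
So, up to finitely many points, it is a nonnegative combination of indicator functions of intervals $(0,\sigma]$ with $\sigma\le z_C$.
Our assumptions therefore imply
\[
\int_0^{z_C}\beta_C(\tau)\gamma_C(\tau)\dd\tau \ \ge \ B_C(z_C)\,c(e_C) \ \ge \ D_C\,c(e_C).
\]
Hence $\Phi\le\bigl(\frac32(1-\frac12h+wb)+\frac14h+\frac12w\,\pi(b)\bigr)c(x^*)$, and the cheapest tour costs no more than the weighted average.
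\end{proof}

\section{Improved integrality ratio}\label{sectionratio}

\subsection{Setting the constants}

We choose
\[
h=0.014,\qquad b=0.185,\qquad a=0.28,\qquad w=0.2 .
\]
Then $wb=0.037$ and $p:=w\,\pi(b)=wb\,(1-\frac b2)=0.0335775$. Moreover, $\rho=\frac5{18}$ and $\eta=\frac p{1-a}<0.047$, so (\ref{requirements}) holds.
All decimal numbers in the equations below are exact.

Fix a narrow cut $C$ and abbreviate $z:=z_C$, $\omega:=\omega(z)$, and $\Lambda:=\Lambda_C$.
For $0<\tau\le z$, (\ref{lambdapm}) gives
\begin{align}
z+\lambda^+_C(\tau) \ &\le \ 1+\tfrac12z, \label{estone}\\
z+\lambda^+_C(\tau)+\lambda^-_C(\tau) \ &\le \ 2-\tau . \label{esttwo}
\end{align}

\begin{lemma}\label{prefix}
We have $B_C(\sigma)\ge0$ for all $\sigma\in[0,z]$.
\end{lemma}

\begin{proof}
By (\ref{estone}), $\beta_C(\tau)\ge1-1.5w=0.7$ for $\tau\le h$. This settles the case $z\le h$.
For $\tau>b$ we have $\beta_C(\tau)\ge0$. For $h<\tau\le b$ we have $\beta_C(\tau)\ge z+2\omega-0.2-0.1z$.
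If $z\ge b$, this is $0.9z-0.126>0$, and we are done.

If $h<z<b$, then $\beta_C(\tau)\ge0.8+0.3z$ on $(0,h]$ and $\beta_C(\tau)\ge1.3z-0.2$ on $(h,z]$.
The resulting lower bound for $B_C(\sigma)$ is concave in $\sigma$ and vanishes at $\sigma=0$. At $\sigma=z$ it equals
$1.3z^2-0.214z+0.014$, which is positive because $0.214^2<4\cdot1.3\cdot0.014$.
\end{proof}

\subsection{The benefit meets the demand}

\begin{lemma}\label{total}
We have $B_C(z)\ge D_C$.
\end{lemma}

\begin{proof}
We distinguish four cases.

\medskip\noindent{\bf Case 1:} $z\le h$.
\smallskip

Here $B_C(z)\ge0.7z$ and $\omega=0.2z$. From $\Lambda\le\pi(z)$ we get $2\bar d_C-4\omega\le(0.2+\eta)z\le0.25z$.
So $D_C\le(0.056+0.18+0.037)z<0.7z$.

\medskip
For the next two cases, let $h<z\le a$. Then
\begin{equation}\label{benefitformula}
B_C(z) \ = \ (1-z)h+z^2+2z\omega-w\int_0^{\min\{z,b\}}\bigl(z+\lambda^+_C(\tau)\bigr)\dd\tau .
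\end{equation}
Using $(1-a)\eta=p$ and $(1-a)\rho=w$, we can write $D_C=\max\{D',D''\}$ with
\begin{align*}
D' \ &= \ (a-z)(z-4\omega)+wz\,(b-z)_+,\\
D'' \ &= \ (1-z)(z-4\omega)+wz\,(b-z)_+ +pz-2w\,\pi(z)+w\Lambda .
\end{align*}
We compare $B_C(z)$ with $D'$ by means of (\ref{estone}).
For $D''$, we merge the term $w\Lambda$ with the integral in (\ref{benefitformula}) and use (\ref{esttwo}).

\medskip\noindent{\bf Case 2:} $h<z\le b$.
\smallskip

Now $\omega=0.2z$ and $\pi(z)=z-\frac12z^2$. We have
\begin{align*}
B_C(z)&\ge1.3z^2-0.214z+0.014, & D'&=0.093z-0.4z^2,\\
B_C(z)-w\Lambda&\ge1.5z^2-0.414z+0.014, & D''-w\Lambda&=(p-0.163)z-0.2z^2 .
\end{align*}
Since $0.251+p<0.307$, both $B_C(z)-D'$ and $B_C(z)-D''$ are at least $1.7z^2-0.307z+0.014$.
This is positive because $0.307^2=0.094249<0.0952=4\cdot1.7\cdot0.014$.

\medskip\noindent{\bf Case 3:} $b<z\le a$.
\smallskip

Now $\omega=0.037$ and $w\,\pi(z)=p$. First,
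\[
B_C(z)-D' \ \ge \ (z^2+0.0415z-0.023)-(0.28-z)(z-0.148) \ = \ 2z^2-0.3865z+0.01844 .
\]
The right-hand side equals $0.0153875$ at $z=b$ and increases for $z\ge b$. Second, $B_C(z)-D''\ge Q(z)$, where
\begin{align*}
Q(z) \ &:= \ (1-z)h+z^2+2z\omega-\omega\,(2-\tfrac b2)-(1-z)(z-4\omega)+p\,(2-z)\\
&\phantom{:}= \ 2z^2-1.1215775\,z+0.1585775 .
\end{align*}
We have $Q(z)>0$ because $1.1215775^2<1.26<8\cdot0.1585775$.

\medskip\noindent{\bf Case 4:} $z>a$.
\smallskip

Again $\omega=0.037$. We have
\[
B_C(z) \ = \ (1-z)h+z^2+2z\omega+(z-a)(\eta z-\rho\Lambda)-w\int_0^b\bigl(z+\lambda^+_C(\tau)\bigr)\dd\tau .
\]
Applying (\ref{lonelyenough}) with $\tau=z$ shows $\bar d_C\ge2\omega$, so
\[
D_C \ = \ (1-z)\bigl(z-4\omega-\eta(2-z)+\rho\Lambda\bigr).
\]
In $B_C(z)-D_C$, the terms with $\Lambda$ add up to $-(1-a)\rho\Lambda=-w\Lambda$, and we use (\ref{esttwo}) as before.
The terms with $\eta$ add up to
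\[
\eta\bigl((z-a)z+(1-z)(2-z)\bigr) \ = \ p\,(2-z)-2\eta(z-a)(1-z) \ \ge \ p\,(2-z)-2p\,(z-a).
\]
Hence
\[
B_C(z)-D_C \ \ge \ Q(z)-2p\,(z-a) \ = \ 2z^2-1.1887325\,z+0.1773809 ,
\]
which is positive because $1.1887325^2<1.414<8\cdot0.1773809$.
\end{proof}

We can now conclude.

\begin{theorem}\label{main}
There is a deterministic polynomial-time algorithm that computes, for every instance of the metric $s$-$t$-path TSP,
a Hamiltonian $s$-$t$-path of cost at most $1.5197$ times the optimum value of {\rm(\ref{lp})}.
In particular, the integrality ratio of {\rm(\ref{lp})} is at most $1.5197$.
\end{theorem}

\begin{proof}
Lemmas \ref{prefix} and \ref{total} verify the assumptions of Lemma \ref{enough}, and
\[
\frac{\frac14h+\frac12p}{1-\frac12h+wb} \ = \ \frac{0.02028875}{1.03} \ < \ 0.0197 .
\]
The triple $(\Cscr_\sigma,S_\sigma,G_\sigma)$ takes only polynomially many values, so the running time is polynomial
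by Lemma \ref{chain}, Theorem \ref{decomposition}, and Lemma \ref{deletion}. Finally we shortcut the tour.
\end{proof}

\section{Discussion}

The optimality of $x^*$ played no role in the proof, and the triangle inequality was needed only for the final shortcutting.
So for every feasible solution $x$ of (\ref{lp}) and all nonnegative edge costs there is an $\{s,t\}$-tour of cost at most $1.5197\,c(x)$.

We chose the weights piecewise constant so that the calculation reduces to a few quadratic inequalities.
These are nearly tight for $z_C\approx0.09$ and for $z_C$ between $0.28$ and $0.3$.
Weights that vary with $\sigma$ may give a slightly smaller bound.
However, the scaling in (\ref{defreduced}) has a positive price, and it seems that a further idea is needed to decide whether the integrality ratio is $\frac32$.
This remains open.

It would also be interesting to subtract edges for the more general $T$-tour problem, for which \cite{Tra20} proved the bound $\frac{11}7$.
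Both Theorem \ref{decomposition} and Lemma \ref{uncrossing} rely on the narrow cuts forming a chain, which is no longer the case there.

{\small
\begin{thebibliography}{99}

\bibitem[An, Kleinberg and Shmoys(2015)]{AnKS15}
H.-C. An, R. Kleinberg, D.B. Shmoys: Improving Christofides' algorithm for the $s$-$t$ path TSP.
Journal of the ACM 62 (2015), Article 34.

\bibitem[Edmonds and Johnson(1973)]{EdmJ73}
J. Edmonds, E.L. Johnson: Matching, Euler tours and the Chinese postman.
Mathematical Programming 5 (1973), 88--124.

\bibitem[Gao(2013)]{Gao13}
Z. Gao: An LP-based $\frac32$-approximation algorithm for the $s$-$t$ path graph traveling salesman problem.
Operations Research Letters 41 (2013), 615--617.

\bibitem[Gottschalk and Vygen(2018)]{GotV18}
C. Gottschalk, J. Vygen: Better $s$-$t$-tours by Gao trees.
Mathematical Programming 172 (2018), 191--207. arXiv:1511.05514.

\bibitem[Hoogeveen(1991)]{Hoo91}
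J.A. Hoogeveen: Analysis of Christofides' heuristic: some paths are more difficult than cycles.
Operations Research Letters 10 (1991), 291--295.

\bibitem[Karlin, Klein and Oveis Gharan(2024)]{KarKO24}
A.R. Karlin, N. Klein, S. Oveis Gharan: A (slightly) improved approximation algorithm for metric TSP.
Operations Research 72 (2024), 2543--2594.

\bibitem[Schalekamp et al.(2018)]{SchSTZ18}
F. Schalekamp, A. Seb\H{o}, V. Traub, A. van Zuylen: Layers and matroids for the traveling salesman's paths.
Operations Research Letters 46 (2018), 60--63.

\bibitem[Seb\H{o}(2013)]{Seb13}
A. Seb\H{o}: Eight-fifth approximation for the path TSP. Proceedings of IPCO 2013, 362--374.

\bibitem[Seb\H{o} and van Zuylen(2019)]{SebZ19}
A. Seb\H{o}, A. van Zuylen: The salesman's improved paths through forests.
Journal of the ACM 66 (2019), Article 28. arXiv:1604.02486.

\bibitem[Seb\H{o} and Vygen(2014)]{SebV14}
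A. Seb\H{o}, J. Vygen: Shorter tours by nicer ears: 7/5-approximation for the graph-TSP, 3/2 for the path version,
and 4/3 for two-edge-connected subgraphs. Combinatorica 34 (2014), 597--629.

\bibitem[Traub(2020)]{Tra20}
V. Traub: Improving on Best-of-Many-Christofides for $T$-tours.
Operations Research Letters 48 (2020). arXiv:2009.09743.

\bibitem[Traub and Vygen(2019a)]{TraV19a}
V. Traub, J. Vygen: Approaching $\frac32$ for the $s$-$t$-path TSP.
Journal of the ACM 66 (2019), Article 14. arXiv:1707.03992.

\bibitem[Traub and Vygen(2019b)]{TraV19b}
V. Traub, J. Vygen: An improved upper bound on the integrality ratio for the $s$-$t$-path TSP.
Operations Research Letters 47 (2019), 225--228. arXiv:1808.10734.

\bibitem[Traub, Vygen and Zenklusen(2022)]{TraVZ22}
V. Traub, J. Vygen, R. Zenklusen: Reducing path TSP to TSP. SIAM Journal on Computing 51 (2022).

\bibitem[Vygen(2016)]{Vyg16}
J. Vygen: Reassembling trees for the traveling salesman.
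SIAM Journal on Discrete Mathematics 30 (2016), 875--894. arXiv:1502.03715.

\bibitem[Wolsey(1980)]{Wol80}
L.A. Wolsey: Heuristic analysis, linear programming and branch and bound.
Mathematical Programming Study 13 (1980), 121--134.

\bibitem[Zenklusen(2019)]{Zen19}
R. Zenklusen: A 1.5-approximation for path TSP. Proceedings of SODA 2019, 1539--1549. arXiv:1805.04131.

\bibitem[Zhong(2020)]{Zho20}
X. Zhong: Slightly improved upper bound on the integrality ratio for the $s$-$t$ path TSP.
Operations Research Letters 48 (2020), 627--629. arXiv:2004.07217.

\end{thebibliography}
}

\end{document}
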